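\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cov}{\mathfrak{cov}}
\newcommand{\non}{\mathfrak{non}}

\begin{document}

\title{On coverings by hyperplanes and convergent convex combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\l odkowski and Koszmider computed the covering number and the uniformity of the $\sigma$-ideal generated by the hyperplanes of a nonseparable Banach space under {\sf GCH}, under {\sf MM}, and in models with any admissible value of the continuum. Their computation of the covering number rests on metrization theorems for compact spaces with small diagonal. We give a direct proof. An averaging argument shows in ZFC that a counterexample would be detected by convergent sequences from one countable set of functionals. This serves both under {\sf PFA} and in Cohen models, and no theorem on small diagonals or countable tightness is needed.
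\end{abstract}

\maketitle

\section{Introduction}

We work with real Banach spaces; the remaining conventions are in Section \ref{terminology}. By a hyperplane we mean the kernel of a nonzero bounded linear functional. We are concerned with two cardinal characteristics of the $\sigma$-ideal generated by the hyperplanes of a nonseparable space $X$:
\begin{itemize}
\item $\cov(X)$, the least number of hyperplanes needed to cover $X$,
\item $\non(X)$, the least size of a subset of $X$ which no countable family of hyperplanes covers.
\end{itemize}
Our aim is a simpler proof of the following theorem of G\l odkowski and Koszmider.

\begin{theorem}[{\cite[Theorem 3]{gk}}]\label{main}
Each of {\sf GCH} and {\sf MM} implies that all nonseparable Banach spaces $X$ satisfy
\begin{enumerate}
\item $\cov(X)=\omega_1$,
\item $\non(X)=\dens(X)$ when $\cf(\dens(X))>\omega$,
\item $\non(X)=\dens(X)^+$ when $\cf(\dens(X))=\omega$.
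\end{enumerate}
This conclusion also holds after adding any number of Cohen reals to a model of {\sf GCH}, and so it is consistent with every possible value of $\cc$. If (2) or (3) fails for some nonseparable $X$, then an inner model has a measurable cardinal.
\end{theorem}
\begin{proof}
For (1) use Lemma \ref{trivial} under {\sf GCH}, Proposition \ref{cohen} in Cohen models, and Proposition \ref{pfa} under {\sf MM}. The assertions about $\non$ follow from Propositions \ref{non-value} and \ref{arithmetic}.
\end{proof}

As in \cite{gk}, we obtain (1) already from {\sf PFA}, and in all Cohen extensions of models of {\sf CH}.

The difficult part of the theorem is (1). In \cite{gk} it is deduced from the statement that compact spaces with small diagonal are metrizable. One first needs the theorem of Juh\'asz and Szentmikl\'ossy \cite{js} that such spaces are countably tight, which depends on \v Sapirovski\u\i's theorem on maps onto Tychonoff cubes. Then one applies a theorem of Dow \cite{dow} in Cohen models (see also \cite{dh2}), and a theorem of Dow and Pavlov \cite{dp} under {\sf PFA}. The shortest route to the latter that we know is due to Dow and Hart \cite{dh}. They pass from countable tightness to sequential compactness by Balogh's solution of the Moore--Mr\'owka problem \cite{balogh}, find a perfect set of nonmetrizable fibers using elementary chains, and apply the Open Coloring Axiom.

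We use the convexity of the dual ball instead. If $\cov(X)>\omega_1$, then by Bessel's inequality $X$ has no dense image in a nonseparable Hilbert space. From this a short recursion produces convergent sequences of convex combinations (Lemma \ref{convergent}), and the problem reduces to one about sequences in a countable set (Proposition \ref{countable}). The Cohen case is then a closing-off argument. Under {\sf PFA} we still need one proper forcing, which we present in full, and an open graph. None of the theorems of the preceding paragraph is used.

Several ideas are borrowed. The recursion in Lemma \ref{means} adapts the argument behind the dichotomy of Krupski and Plebanek \cite{kp}; for an earlier related result on convex blocks see \cite{hlo}. The forcing in Lemma \ref{closed} is a special case of Balogh's construction \cite{balogh}, with models as side conditions in the manner of Todor\v cevi\'c \cite{todorcevic}. Mart\'\i nez-Cervantes and Poveda \cite{mp} applied Balogh's result to convex neighborhoods in dual balls. The graph in Proposition \ref{pfa} is Todor\v cevi\'c's, and its application to pairs of convergent sequences comes from \cite{dh}. The property of Cohen forcing we use is standard, cf.\ the principle {\sf SEP} of \cite{jk}. The treatment of $\non$ was already elementary and essentially follows \cite{gk}. Our contribution is the reduction in Section \ref{basics} and the shortcuts it allows.

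After the preliminaries, Section \ref{basics} gives this reduction in ZFC. Section \ref{cov} deals with $\cov$ and Section \ref{non} with $\non$. Section \ref{final} records a by-product and a question.

\section{Preliminaries}

\subsection{Notation and terminology}\label{terminology}
Topological notions in a dual space always refer to the weak$^*$ topology. A \emph{mean} is a positive functional $\mu$ on $\ell_\infty(\omega_1)$ with $\mu(1)=1$. A set $B\subseteq X^*$ is \emph{one-sided} if some $x\in X$, called a \emph{witness}, satisfies $f(x)\geq1$ for all $f\in B$. The set of terms of a sequence $s$ is $\ran s$, and its \emph{tails} are the sets $\{s_k:k\geq n\}$. We write $\cf([\kappa]^\omega)$ for the cofinality of the family of countable subsets of $\kappa$ under inclusion.

$\Fn(J,2)$ is the forcing of finite partial functions from $J$ to $2$. It is c.c.c., and over a model of {\sf GCH} the forcing $\Fn(\lambda,2)$ makes $\cc=\lambda$ whenever $\lambda$ is a cardinal of uncountable cofinality.

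\subsection{Forcing axioms}
The Proper Forcing Axiom {\sf PFA} says that any $\omega_1$ dense subsets of a proper forcing are met by one filter. Martin's Maximum {\sf MM} implies {\sf PFA}, and it implies $\lambda^{\omega_1}=\lambda$ for regular $\lambda\geq\omega_2$ \cite[Chapter 37]{jech}. We use three textbook consequences of {\sf PFA} (\cite[Chapters 16 and 31]{jech}, \cite[Chapter 8]{todorcevic}):
\begin{itemize}
\item $\cc=\omega_2$.
\item Each almost decreasing sequence of infinite subsets of $\N$ of length less than $\omega_2$ has an infinite pseudo-intersection.
\item {\sf OCA}: if the edges of a graph on a separable metrizable space $S$ form an open subset of $S^2$, then either there is an uncountable complete subgraph, or $S$ is a countable union of sets containing no edge.
\end{itemize}

\subsection{Hyperplanes}

\begin{lemma}\label{trivial}
Let $X$ be a Banach space of dimension at least $2$. Then $\omega_1\leq\cov(X)\leq\cc$. If $\cov(X)>\omega_1$ and $g_\alpha\in X^*\setminus\{0\}$ for $\alpha<\omega_1$, then there is $x\in X$ with $g_\alpha(x)\geq1$ for uncountably many $\alpha$.
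\end{lemma}
\begin{proof}
The lower bound is Baire's theorem. For linearly independent $f,g\in X^*$, the kernels of the nonzero combinations $af+bg$ cover $X$. For the last part, take a vector outside all the kernels $\ker g_\alpha$ and multiply it by a suitable integer.
\end{proof}

\section{Basic results on convex combinations of functionals}\label{basics}

\subsection{Means}

\begin{lemma}\label{means}
Suppose that $\cov(X)>\omega_1$, that $T:X\to\ell_\infty(\omega_1)$ is a bounded operator, and that $K$ is a nonempty compact convex set of means. Then there are $\mu\in K$ and a countable $A\subseteq\ell_\infty(\omega_1)$ such that $T^*\nu=T^*\mu$ for every $\nu\in K$ which agrees with $\mu$ on $A$.
\end{lemma}
\begin{proof}
Suppose not. We choose $x_\alpha\in X$ and $\mu_\alpha\in K_\alpha$ by recursion on $\alpha<\omega_1$, where for $\alpha\leq\omega_1$ we put
\begin{align*}
A_\alpha&=\{Tx_\beta,\ |Tx_\beta-Tx_\gamma| : \beta,\gamma<\alpha\},\\
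K_\alpha&=\{\nu\in K:\nu\text{ agrees with }\mu_\beta\text{ on }A_{\beta+1}\text{ for all }\beta<\alpha\}.
\end{align*}
The set $K_\alpha$ is nonempty by compactness, because finitely many of its requirements are met by the $\mu_\beta$ with the largest index involved.

At stage $\alpha$ take $\nu\in K_\alpha$. By our supposition, some $\nu'\in K$ agrees with $\nu$ on $A_\alpha$ and has $T^*\nu'\neq T^*\nu$. Choose $x_\alpha$ with $(\nu-\nu')(Tx_\alpha)=2$, and let $\mu_\alpha=(\nu+\nu')/2\in K_\alpha$. For $\beta<\alpha$, positivity gives
$$\mu_\alpha(|Tx_\alpha-Tx_\beta|)\geq\tfrac12(\nu-\nu')(Tx_\alpha-Tx_\beta)=1.$$

Now take $\mu\in K_{\omega_1}$. The semi-inner product $\mu(Tx\cdot Ty)$ on $X$ yields a Hilbert space $H$ and a bounded operator $U:X\to H$ with dense range. For $\beta<\alpha$ the Cauchy--Schwarz inequality gives
$$\|Ux_\alpha-Ux_\beta\|\geq\mu(|Tx_\alpha-Tx_\beta|)\geq1.$$
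So $H$ is nonseparable and contains an orthonormal family $(h_\alpha)_{\alpha<\omega_1}$. The functionals $x\mapsto\langle Ux,h_\alpha\rangle$ are nonzero, but by Bessel's inequality all but countably many of them vanish at any given $x$. This contradicts Lemma \ref{trivial}.
\end{proof}

\subsection{Convergent sequences}

\begin{lemma}\label{convergent}
Suppose that $\cov(X)>\omega_1$ and that $(f_\alpha)_{\alpha<\omega_1}$ is bounded in $X^*$. Then some sequence of rational convex combinations of the $f_\alpha$ converges to a functional $f$ such that $f(x)=0$ whenever $\{\alpha:f_\alpha(x)\neq0\}$ is countable.
\end{lemma}
\begin{proof}
Let $Tx=(f_\alpha(x))_{\alpha<\omega_1}$. For $\delta<\omega_1$ let $Q_\delta\subseteq\ell_\infty(\omega_1)^*$ consist of the rational convex combinations of evaluations at ordinals $\alpha\geq\delta$. Apply Lemma \ref{means} to $K=\bigcap_\delta\overline{Q_\delta}$ to get $\mu$ and $A$, and put $f=T^*\mu$. Since $\mu$ vanishes on countably supported functions, $f$ vanishes where required.

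As $A$ is countable, each $Q_\delta$ contains a sequence $(q^\delta_k)_{k\in\N}$ which converges to $\mu$ pointwise on $A$. It suffices to show that $T^*q^\delta_k\to f$ for some $\delta$. Otherwise each of these sequences has a cluster point $\nu_\delta\in\overline{Q_\delta}$ with $T^*\nu_\delta\neq f$. By Lemma \ref{trivial} there is $x$ such that $(T^*\nu_\delta-f)(x)\geq1$ for all $\delta$ in an uncountable set $I$. Let $\nu$ be a cluster point of the net $(\nu_\delta)_{\delta\in I}$. Then $\nu\in K$, $\nu$ agrees with $\mu$ on $A$, and $(T^*\nu-f)(x)\geq1$. This contradicts the choice of $\mu$ and $A$.
\end{proof}

\begin{lemma}\label{triangular}
Suppose that $(f_\alpha)_{\alpha<\omega_1}$ is bounded in $X^*$, and that vectors $x_\beta\in X$, $\beta<\omega_1$, satisfy $f_\alpha(x_\beta)\geq1$ for $\alpha\leq\beta$ and $f_\alpha(x_\beta)=0$ for $\alpha>\beta$. Then $\cov(X)=\omega_1$.
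\end{lemma}
\begin{proof}
Otherwise apply Lemma \ref{convergent}. The indices used in the resulting sequence are bounded by some $\beta<\omega_1$. So its limit satisfies both $f(x_\beta)\geq1$ and $f(x_\beta)=0$.
\end{proof}

\begin{proposition}\label{countable}
Suppose that $X$ is nonseparable and $\cov(X)>\omega_1$. Then there is a countable bounded $E\subseteq X^*$ with the following property. For every countable family $\B$ of one-sided sets, some sequence in $E$ converges to a nonzero functional and has no tail contained in a member of $\B$.
\end{proposition}
\begin{proof}
Suppose that each countable bounded $E$ has a family $\B$ for which this fails. Choosing witnesses for its members, we get a countable $Y(E)\subseteq X$ such that no nonzero limit of a sequence in $E$ vanishes on $Y(E)$.

Since $X$ is nonseparable, we can recursively choose functionals $f_\alpha$ of norm one, $\alpha<\omega_1$, such that $f_\alpha$ vanishes on $\bigcup_{\beta\leq\alpha}Y(E_\beta)$. Here $E_\beta$ is the set of rational convex combinations of $\{f_\gamma:\gamma<\beta\}$. By Lemma \ref{trivial} there are $x\in X$ and an uncountable $I$ with $f_\alpha(x)\geq1$ for $\alpha\in I$. Apply Lemma \ref{convergent} to $(f_\alpha)_{\alpha\in I}$. The resulting sequence lies in a single $E_\beta$. Its limit $f$ satisfies $f(x)\geq1$ and vanishes on $Y(E_\beta)$, a contradiction.
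\end{proof}

\section{Covering by $\omega_1$ hyperplanes}\label{cov}

\subsection{Cohen models}

\begin{proposition}\label{cohen}
Let $V$ satisfy {\sf CH} and let $G$ be $\Fn(\lambda,2)$-generic over $V$. In $V[G]$ every nonseparable Banach space $X$ has $\cov(X)=\omega_1$.
\end{proposition}
\begin{proof}
Suppose that $\cov(X)>\omega_1$ in $V[G]$, and take $E=\{e_n:n\in\N\}$ from Proposition \ref{countable}. Call $a\subseteq\N$ one-sided if $\{e_n:n\in a\}$ is. For each $b\in\mathcal P(\N)^\N$ choose $s=\Phi(b)\in\N^\N$ such that $(e_{s_k})_k$ converges to some $f_b\neq0$ and no tail of $s$ is contained in a one-sided term of $b$.

Write $G_J=G\cap\Fn(J,2)$. There is $J\subseteq\lambda$ in $V$ such that $|J|\leq\omega_1$ and $V[G_J]$ is closed under $\Phi$. To see this, fix a name $\dot\Phi$. By {\sf CH}, a set of at most $\omega_1$ coordinates supports at most $\omega_1$ nice names $\dot b$ for elements of $\mathcal P(\N)^\N$. By the c.c.c., each $\dot\Phi(\dot b)$ has a name with countable support. Add these supports and repeat $\omega_1$ times. The union $J$ works, since every nice name supported by $J$ has countable support and so appears at some stage.

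There are at most $\omega_1$ functionals $f_b$ with $b\in V[G_J]$. We reach a contradiction by showing that their kernels cover $X$. Fix $x\in X$ and consider the one-sided sets
$$c_m=\{n:e_n(mx)\geq1\},\qquad m\in\Z.$$
The sequence $(c_m)$ lies in $V[G_J][G_I]$ for some countable $I\subseteq\lambda\setminus J$ from $V$. Working in $V[G_J]$, take an $\Fn(I,2)$-name for it, and let $b$ enumerate the countably many sets
$$b_{p,m}=\{n:p\Vdash n\in\dot c_m\},\qquad p\in\Fn(I,2),\ m\in\Z.$$
If $f_b(x)\neq0$, then a tail of $\Phi(b)$ is contained in some $c_m$. This tail belongs to $V[G_J]$, and some $p\in G_I$ forces the inclusion. So the tail is contained in $b_{p,m}$. But $b_{p,m}\subseteq c_m$ is one-sided, contrary to the choice of $\Phi(b)$. Hence $f_b(x)=0$.
\end{proof}

\subsection{The Proper Forcing Axiom}
The next two lemmas provide the convergent subsequences needed to apply {\sf OCA}.

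\begin{lemma}\label{closed}
Assume {\sf PFA} and $\cov(X)>\omega_1$. Then every bounded, convex, countably compact $C\subseteq X^*$ is closed.
\end{lemma}
\begin{proof}
Otherwise, after a translation, $0\in\overline C\setminus C$. We will force a system as in Lemma \ref{triangular}.

For $A\subseteq C$ let $\widetilde A$ be the union of the closures in $C$ of the countable subsets of $A$. Call $A$ \emph{$\omega$-closed} if $A=\widetilde A$; every $\widetilde A$ is $\omega$-closed. The sets $\{f\in C:|f(x)|\leq\varepsilon\}$, for $x\in X$ and $\varepsilon>0$, have the finite intersection property. Extend them to a maximal family $\F$ of $\omega$-closed sets with this property. Call $A\subseteq C$ \emph{large} if it meets every member of $\F$. By maximality, $\F$ is closed under finite intersections and contains $\widetilde A$ for every large $A$.

Fix a sufficiently large regular $\theta$. A \emph{model} is a countable $N\prec H(\theta)$ with $X,C,\F\in N$. Say that $u\in C$ is \emph{generic over $N$} if $u\in\overline{A\cap N}$ for every large $A\in N$. Such points exist. Indeed, if $A_1,\dots,A_k\in N$ are large, then $\bigcap_i\widetilde{A_i}\neq\emptyset$. By elementarity this set has a point in $N$, and that point lies in each $\overline{A_i\cap N}$. Now use the countable compactness of $C$.

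A point $u$ generic over $N$ belongs to every member of $\F\cap N$, as these sets are large and $\omega$-closed. Therefore, by elementarity,
\begin{equation}\tag{$*$}
u\text{ vanishes on }X\cap N,\text{ and every }A\in N\text{ with }u\in A\subseteq C\text{ is large.}
\end{equation}

\emph{The forcing.} Consider triples $(N,u,x)$, where $N$ is a model, $u$ is generic over $N$, $x\in X$ and $u(x)>1$. Write
$$(N,u,x)<(N',u',x')\quad\text{if}\quad(N,u,x)\in N'\text{ and }u(x')>1.$$
Let $\PP$ consist of the finite sets of triples which are linearly ordered by $<$, with reverse inclusion as the order. If $N$ is a model, every $p\in\PP\cap N$ has an extension $p\cup\{(N,u,x)\}$. Indeed, take $u$ generic over $N$. The convex hull of $u$ and the functionals occurring in $p$ is a compact subset of $C$, so it misses $0$. By the Hahn--Banach theorem, all its members exceed $1$ at some $x\in X$.

\emph{Properness.} Let $M\prec H(\chi)$ be countable, with $\chi$ large and $\PP,H(\theta),X,C,\F\in M$. Let $p\in\PP\cap M$ and $N=M\cap H(\theta)$. Extend $p$ to $q=p\cup\{(N,u,x)\}$. Given a dense set $D\in M$ and $r\in D$ extending $q$, we must find $r'\in D\cap M$ compatible with $r$.

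List $r\setminus N$ increasingly as $(N_i,u_i,x_i)$, $1\leq i\leq n$. Thus $N_1=N$ and $u_1=u$. Let $R_n\subseteq C^n$ consist of the tuples which list, in order, the functionals of $n$ triples whose addition to $r\cap N$ gives a member of $D$. For $i=n,\dots,1$ put
$$R_{i-1}=\{\sigma\in C^{i-1}:\{v:\sigma^\frown v\in R_i\}\text{ is large}\}.$$
All these sets belong to $N$, and $(u_1,\dots,u_n)\in R_n$. If $(u_1,\dots,u_i)\in R_i$, then the set $\{v:(u_1,\dots,u_{i-1},v)\in R_i\}$ belongs to $N_i$ and contains $u_i$. It is large by $(*)$, so $(u_1,\dots,u_{i-1})\in R_{i-1}$. Consequently the empty sequence is in $R_0$.

The set $W=\{v\in C:v(x_j)>1\text{ for }j=1,\dots,n\}$ is a neighborhood of $u$ in $C$, so it meets $A\cap N$ for every large $A\in N$. Hence we can successively choose $v_1,\dots,v_n\in W\cap N$ with $(v_1,\dots,v_i)\in R_i$. By elementarity, some $r'\in D\cap M$ witnesses that $(v_1,\dots,v_n)\in R_n$. Since $r'\subseteq N$ and $v_i(x_j)>1$ for all $i,j$, the union $r'\cup r$ is a condition. So $\PP$ is proper.

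\emph{Conclusion.} For each $\xi<\omega_1$, the conditions in which some model contains $\xi$ form a dense set. Take a filter meeting all these sets. Its union is a $<$-chain along which the ordinals $N\cap\omega_1$ increase strictly and are unbounded in $\omega_1$. So it has an increasing enumeration $(N_\alpha,f_\alpha,x_\alpha)$, $\alpha<\omega_1$. We have $f_\alpha(x_\beta)>1$ for $\alpha\leq\beta$, and $f_\alpha(x_\beta)=0$ for $\alpha>\beta$ by $(*)$. Lemma \ref{triangular} gives $\cov(X)=\omega_1$, a contradiction.
\end{proof}

\begin{lemma}\label{subsequence}
Assume {\sf PFA} and $\cov(X)>\omega_1$. Then every bounded sequence $(e_n)$ in $X^*$ has a convergent subsequence.
\end{lemma}
\begin{proof}
Start with $\{e_n:n\in\N\}$, add all convex combinations and one cluster point of each sequence, and repeat $\omega_1$ times. The result is a bounded, convex, countably compact set of size at most $\cc$. It is closed by Lemma \ref{closed}, so $(e_n)$ has at most $\cc=\omega_2$ cluster points.

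Suppose that no subsequence converges. Then every infinite $a\subseteq\N$ has two infinite subsets along which $e_n(x)$ tends to different limits, for some $x\in X$. Splitting in this way at successor stages and taking pseudo-intersections at limit stages, we get infinite sets $a_\sigma$, $\sigma\in2^{<\omega_2}$, which almost decrease along branches. For each $z\in2^{\omega_2}$ take the limit of $(e_n)$ along a nonprincipal ultrafilter containing all $a_{z|\xi}$, $\xi<\omega_2$. This gives $2^{\omega_2}$ distinct cluster points, a contradiction.
\end{proof}

\begin{proposition}\label{pfa}
Under {\sf PFA} every nonseparable Banach space $X$ has $\cov(X)=\omega_1$.
\end{proposition}
\begin{proof}
Suppose that $\cov(X)>\omega_1$, and take $E$ from Proposition \ref{countable}. Let $S$ be the set of pairs $(s,t)$ of convergent sequences in $E$ with disjoint ranges and distinct limits. Topologize $S$ as a subspace of $E^\N\times E^\N$ with $E$ discrete. Join $(s,t)$ and $(s',t')$ by an edge if $\ran s$ meets $\ran t'$ or $\ran s'$ meets $\ran t$. This graph is open. We refute both alternatives of {\sf OCA}.

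Suppose that distinct pairs $(s^\alpha,t^\alpha)$, $\alpha<\omega_1$, form a complete subgraph. Apply Lemma \ref{trivial} to the functionals $\lim s^\alpha-\lim t^\alpha$. We get $x\in X$, a rational $\rho$ and $k\in\N$ such that uncountably many $\alpha$ satisfy
$$s^\alpha_n(x)>\rho>t^\alpha_n(x)\quad\text{for all }n\geq k.$$
Two of them, $\alpha\neq\beta$, also satisfy $s^\alpha|k=s^\beta|k$ and $t^\alpha|k=t^\beta|k$. By symmetry we may assume that $s^\alpha_n=t^\beta_m$ for some $n,m$. If $n<k$ or $m<k$, this violates the disjointness of the ranges within one of the two pairs. Otherwise it violates the displayed inequalities.

Suppose next that $S=\bigcup_{j\in\N}S_j$, where no $S_j$ contains an edge. Put $c_j=\bigcup\{\ran s:(s,t)\in S_j\}$. Then
$$\ran s\subseteq c_j\quad\text{and}\quad\ran t\cap c_j=\emptyset\qquad\text{for all }(s,t)\in S_j.$$
Let $\B$ consist of those finite intersections of the sets $c_j$ which are one-sided, the empty intersection being $E$. Take a sequence $s$ given for $\B$ by Proposition \ref{countable}. After dropping finitely many terms, there is $x\in X$ with $s_n(x)\geq2$ for all $n$. The set
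$$B_k=\bigcap\{c_j:j\leq k,\ \ran s\subseteq c_j\}$$
contains $\ran s$, so it is not one-sided. Pick $t_k\in B_k$ with $t_k(x)<1$. By Lemma \ref{subsequence}, $(t_k)$ has a convergent subsequence $t'$. Evaluation at $x$ shows that $(s,t')\in S$, say $(s,t')\in S_j$. Then $\ran s\subseteq c_j$, and hence $t_k\in c_j$ for all $k\geq j$. This contradicts $\ran t'\cap c_j=\emptyset$.
\end{proof}

\section{Covering small sets by countably many hyperplanes}\label{non}

All the assertions about $\non$ follow from one hypothesis:
\begin{equation}\tag{$\dagger$}
\cf([\kappa]^\omega)\leq\kappa^+\quad\text{for every uncountable cardinal $\kappa$ with }\cf(\kappa)=\omega.
\end{equation}
As in \cite{gk}, the upper bound for $\non$ uses the analytic curves of Klee \cite{klee}.

\begin{proposition}\label{non-value}
If $(\dagger)$ holds, then every nonseparable Banach space $X$ satisfies (2) and (3) of Theorem \ref{main}.
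\end{proposition}
\begin{proof}
For uncountable $\kappa$ put $\kappa'=\kappa$ if $\cf(\kappa)>\omega$, and $\kappa'=\kappa^+$ otherwise. By induction, $\cf([\kappa]^\omega)\leq\kappa'$. For countable cofinality this is $(\dagger)$. Otherwise $[\kappa]^\omega=\bigcup_{\alpha<\kappa}[\alpha]^\omega$, and each $[\alpha]^\omega$ has cofinality at most $|\alpha|^+\leq\kappa$.

Let $\kappa=\dens(X)$. A set of size less than $\kappa$ is not linearly dense, so it lies in a hyperplane. If $\cf(\kappa)=\omega$, a set of size $\kappa$ is a countable union of such sets. Thus $\non(X)\geq\kappa'$.

For the converse, fix a dense subset of the unit ball of size $\kappa$, and a cofinal family $\mathcal A$ of its countably infinite subsets with $|\mathcal A|\leq\kappa'$. Enumerate each $a\in\mathcal A$ as $\{x^a_n:n\in\N\}$. Fix $L\subseteq(0,1/2)$ of size $\omega_1$ and put
$$y_{a,t}=\sum_{n\in\N}t^nx^a_n,\qquad a\in\mathcal A,\ t\in L.$$
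Given nonzero functionals $f_k$, $k\in\N$, choose $a\in\mathcal A$ on which none of them vanishes identically. Each function $t\mapsto\sum_nf_k(x^a_n)t^n$ is analytic and not identically zero on $(-1,1)$, so it has finitely many zeros in $L$. Hence some $y_{a,t}$ lies outside $\bigcup_k\ker f_k$. This shows that $\non(X)\leq\kappa'\cdot\omega_1=\kappa'$.
\end{proof}

\begin{proposition}\label{arithmetic}
The statement $(\dagger)$ holds under {\sf GCH}, under {\sf MM}, in every c.c.c.\ extension of a model of {\sf GCH}, and whenever no inner model has a measurable cardinal.
\end{proposition}
\begin{proof}
Let $\kappa$ be uncountable. Under {\sf GCH} or {\sf MM} we have $\kappa^\omega\leq(\kappa^+)^\omega=\kappa^+$. A c.c.c.\ forcing preserves cardinals, and each countable set of ordinals in the extension is contained in a countable set from the ground model. This gives the third case.

In the last case we use the covering theorem of Dodd and Jensen \cite{dj}: there is an inner model of ZFC+{\sf GCH} such that every uncountable set of ordinals is contained in a set of the same cardinality from that model. The model has at most $\kappa^+$ subsets of $\kappa$, and every countable subset of $\kappa$ is contained in one of them whose true cardinality is $\omega_1$. Well-order each of the latter sets in type $\omega_1$. Their proper initial segments form a cofinal subfamily of $[\kappa]^\omega$ of size at most $\kappa^+$.
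\end{proof}

\section{Final remarks}\label{final}

\subsection{Spaces containing $\ell_1(\omega_1)$}
In \cite{gk} the ZFC equality $\cov(X)=\omega_1$ for such spaces is obtained from a map of the dual ball onto $[0,1]^{\omega_1}$ and from \cite{js}. It is also immediate from Lemma \ref{triangular}. If $(x_\beta)_{\beta<\omega_1}$ is equivalent to the unit vector basis of $\ell_1(\omega_1)$, the Hahn--Banach theorem gives a bounded family $(f_\alpha)$ with $f_\alpha(x_\beta)=1$ for $\alpha\leq\beta$ and $f_\alpha(x_\beta)=0$ otherwise.

\subsection{A question on sequential compactness}
We do not decide the question from \cite{gk} whether Theorem \ref{main}(1) is provable in ZFC. Apart from Lemma \ref{subsequence}, the only extra axiom in the proof of Proposition \ref{pfa} is {\sf OCA}. So {\sf OCA} alone would suffice if the following linear version of a question from \cite{dh} had a positive answer.

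\begin{question}
Does $\cov(X)>\omega_1$ imply in ZFC that the dual ball of $X$ is weak$^*$ sequentially compact?
\end{question}

\end{document}
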